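# Breakdown of species coexistence in stochastic predator–prey models without carrying capacity restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the stochastic lattice Lotka–Volterra model with arbitrarily many particles per site and equal hopping rates for both species. Mean-field theory and simulations have suggested that predators and prey always coexist in this system. We prove that this fails in every dimension, and for every predation rate, once predator death and hopping are sufficiently slow. At a typical late time of order $T$, a ball of radius $\sqrt T$ either contains no prey, or contains no predator and at least $e^{\sqrt T}$ prey on each site. The empty lattice is then the only translation-invariant steady state of finite density. Yet for Poisson initial conditions the mean prey density grows exponentially along a sequence of times. In one dimension, it diverges for all rates if the initial state is dilute.

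## 1. Introduction

The rate equations of Lotka and Volterra [1] are the simplest description of a predator population sustained by its prey. They possess a coexistence fixed point for all positive rates. This fixed point is only marginally stable, so its fate in a spatial system of discrete individuals is decided by fluctuations.

Most lattice versions of the model limit the number of particles per site. The predators then have an extinction threshold, which is governed by directed percolation [2]. Washenberger, Mobilia and Täuber [3] removed the restriction. They found no threshold in their Monte Carlo simulations, and concluded that the two species always coexist in one and two dimensions. The continuous-time master equation was later treated by one-loop perturbation theory about the coexistence state [4]. Subsequent reviews also report coexistence on sufficiently large lattices, and treat total extinction as a finite-size effect [5, 6]. We know of no rigorous result that decides the question for the infinite unrestricted system.

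Two mechanisms that endanger coexistence are known from related models. Pair approximations and simulations of site-restricted host–pathogen systems show that an efficient exploiter can eradicate its host [7]. Metapopulations of extinction-prone patches fail when migration is too weak [8]. Neither observation settles the present case, because an unattended prey colony grows without bound and sends out migrants however small the hopping rate is. Extinction has been proved by multiscale methods for infections carried by moving particles [9, 10], but those hosts do not reproduce.

In this work we prove that coexistence breaks down on an open set of rates, in every dimension. The species segregate on diverging length scales, and no coexistence steady state exists. We borrow from [9, 10] the strategy of bounding the probability of an event on a growing sequence of space-time scales. The new ingredient is an event, involving a single line of prey ancestors, whose probability can be bounded uniformly over all configurations.

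The next section defines the model and the range of rates. Section 3 develops the multiscale estimate, from which section 4 derives our results. We close with a discussion of their scope.

## 2. Model and mean-field rate equations

### 2.1. Unconstrained lattice model

Predators $A$ and prey $B$ hop on $\mathbb Z^d$, at rate $D>0$ to each neighbouring site. They undergo the on-site reactions

$$A\to\emptyset\ \ (\text{rate }\mu),\qquad A+B\to A+A\ \ (\text{rate }\lambda\text{ per pair}),\qquad B\to B+B\ \ (\text{rate }\sigma). \tag{1}$$

This is the reaction scheme of [3], with the master equation of [4]. All rates are positive, and we choose the time unit such that $\sigma=1$. The predator and prey numbers are $a(x,t)$ and $b(x,t)$, and $n=a+b$. Distances $|x-y|$ count lattice steps.

Give each particle independent Poisson clocks for hopping, birth and death, and each pair a predation clock. A ring is ignored when the species or positions do not permit the reaction. An eaten prey becomes the new predator and keeps its clocks. If we obey all hopping and birth clocks and ignore the others, we obtain a free branching random walk that contains the entire population.

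A particle of this walk has on average $e^u$ descendants after time $u$, and the number of hops along each line of descent is Poissonian. For $j\ge 2dDu$, therefore,

$$P(\text{some line of descent makes at least } j\text{ hops in time }u)\le e^u\,(2edDu/j)^j. \tag{2}$$

The right-hand side is at most $e^{-j}$ if $j\ge Vu$, where $V=1+2e^3dD$.

We consider translation-invariant processes that obey these rules, have finite initial density $\rho_0$, and do not anticipate the clocks. By (2), each site sees finitely many events in a finite time. For Poisson initial conditions we take the thermodynamic limit of periodic boxes, which exists along subsequences by the same domination. Uniqueness of the limit is not needed.

### 2.2. Rate equations and the reaction-dominated regime

The mean densities satisfy

$$\partial_t\langle a\rangle=\lambda\langle ab\rangle-\mu\langle a\rangle,\qquad \partial_t\langle b\rangle=\langle b\rangle-\lambda\langle ab\rangle. \tag{3}$$

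Factorizing $\langle ab\rangle$ gives the coexistence fixed point $(1/\lambda,\mu/\lambda)$, whatever the value of $D$.

The following picture explains why this can be misleading; it is not used in the proofs. For small $D$, a colony must grow to about $1/D$ members before it seeds the next site, which takes the time $\ln(1/D)$. Once it is eaten, its $1/D$ predators reach that site in a time of order one. The predators thus catch up with the prey front. Some prey escape, but they do so next to a large, long-lived population of predators.

We set

$$\tau=\ln(1/D),\qquad \kappa=\mu+2dD,\qquad K=10^4d .$$

A constant $\delta=\delta(d)\le 1/(5K)$ will be fixed in section 3.3. Except in section 4.3, we assume

$$\mu\le\tfrac12\delta^2\min(1,\lambda),\qquad D\le D_0(d,\lambda). \tag{4}$$

Here $D_0$ is so small that $\kappa\le\delta^2\min(1,\lambda)$, and that the inequalities below which require large $\tau$ are valid.

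## 3. Multiscale analysis

All probability bounds in this section hold conditionally on the past, for any configuration at the starting time.

### 3.1. Elementary estimates

The first two estimates concern transport and growth.

**Lemma 1.** *At a stopping time $S$, select $N$ particles on site $y$. Let $|z-y|=j\le u$ and $p=D^je^{-\kappa u}$. Except with probability $e^{-Np/8}$, at least $Np/2$ of them are on $z$ throughout $[S+j,S+u]$.*

*Proof.* Fix a shortest path from $y$ to $z$. Require a particle to take one step along it in each of the first $j$ unit time intervals, with no other hopping or death ring up to $S+u$. These events are independent and have probability $p$. Chernoff's bound gives the claim. ∎

**Lemma 2.** *Let $X_t$ be a non-negative integer process with unit jumps and $X_S\ge1$. Between stopping times $S$ and $S'$, let it increase at rate at least $\beta_tX_t$ and decrease at rate at most $\kappa X_t$. Let $0<\theta\le\frac12$. Assume either that $\beta_t\ge4\kappa/\theta$, or that $\beta_t\ge8\kappa$ and $X_t\ge2$. Then, except with probability $\theta$,*

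$$X_t\ge\theta X_S\exp\Big(\tfrac14\int_S^t\beta_s\,ds\Big)\qquad\text{for all }t\in[S,S'].$$

*Proof.* Put $\phi(m)=1/m$ for $m\ge1$ and $\phi(0)=1/\theta$. The drift of $\phi(X)$ is at most $(-\beta/2+2\kappa)/m$ at $m\ge2$, and at most $-\beta/2+\kappa/\theta$ at $m=1$. Hence $\phi(X_t)\exp(\frac14\int\beta)$, stopped at $S'$ or when $X=0$, is a positive supermartingale. It reaches $1/(\theta X_S)$ with probability at most $\theta$. ∎

A *lineage* follows a prey particle through time, continuing with either parent or offspring at each birth, and ends if that particle is eaten. If its path is $\xi(s)$, its *exposure* is $\lambda\int a(\xi(s),s)\,ds$.

For the living lineages issuing from one prey at time zero, consider $e^{-t}\sum e^{\text{exposure}}$. Each term grows at rate $\lambda a-1$, is duplicated at rate $1$, and is removed at rate $\lambda a$. The sum is thus a non-negative local martingale, and

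$$P(\text{some lineage acquires exposure at least }v\text{ in time }u)\le e^{u-v}. \tag{5}$$

**Lemma 3.** *Fix $x$, $t$ and $u\ge h\ge10\tau$. Consider all lineages that start on $x$ at a time $s\in[t,t+\tau]$ with $n(x,s)<e^h$. Except with probability $2e^{-u}$, each of them makes at most $6u/\tau$ hops and has exposure at most $5u$ up to time $t+u$.*

*Proof.* Each such lineage can be extended backwards to time $t$, or to a jump of $n(x,\cdot)$ that ends below $e^h$. The mean number of these jumps that go downwards is at most $\kappa\tau(e^h+1)$. The upward ones outnumber the downward ones by at most $e^h$. Fewer than $e^h$ prey are present at each of these stopping times, so the mean number of starting pairs (time, particle) is at most $e^{3h}$.

For each pair, (2) bounds the probability of too many hops by $e^u(edD\tau/3)^{6u/\tau}\le e^{-4u}$. Equation (5) gives the same bound for the exposure. ∎

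We shall attach to each site $z$ a time $f(z)$ at which predators take it over. The last estimate is deterministic.

**Lemma 4.** *Let a lineage occupy $z_0,\dots,z_J$ in succession, entering $z_j$ at time $s_j$. Suppose that*

$$f(z_j)\le\max\{f(z_{j-1}),s_j\}+\Delta\qquad(1\le j\le J). \tag{6}$$

*Then the times $s\ge f(z_0)$ with $s<f(\xi(s))$ have total length at most $J\Delta$.*

*Proof.* Put $F_0=f(z_0)$ and $F_j=\max\{F_{j-1},s_j\}+\Delta\ge f(z_j)$. Suppose the lineage is on $z_j$ at time $s$, with $F_0\le s<F_j$. Take the least $i$ with $F_i>s$. Then $1\le i\le j$ and $\max\{F_{i-1},s_i\}\le s$, so $s\in[F_i-\Delta,F_i)$. ∎

### 3.2. Renormalization procedure

Introduce the scales

$$h_k=10\tau K^k,\qquad R_k=6h_{k+1}/\tau=60K^{k+1}.$$

Write $h=h_k$ and $H=h_{k+1}$. Let $\mathcal E_k(x,t)$ be the event that both of the following hold.

1. Some lineage starts on $x$ at a time $s\in[t,t+\tau]$ with $n(x,s)<e^h$, and is alive at time $t+H$.
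2. Whenever $|y-x|\le R_k$ and $n(y,s)\ge e^{h+\tau|y-x|}$ at some $s\in[t,t+H-h]$, site $y$ holds at least $e^{h/4}$ predators at some time in $[t,s+h]$.

In words, a lineage survives although every large colony near its origin is promptly invaded. The event is determined by the time interval $[t,t+H]$. Let $p_k$ be the essential supremum of its conditional probability, over $x$, $t$ and the past.

**Proposition.** *Under (4), $p_k\le e^{-2^k}$ for all $k\ge0$.*

Its proof occupies the remainder of section 3. We first show that large populations behave predictably. Consider the time window $[0,KH]$ and the sites within distance $2R_{k+1}$ of a given site. Define the crowding and takeover times

$$c(z)=\inf\{s\ge0:n(z,s)\ge e^{2h/3}\},\qquad f(z)=\inf\{s\ge0:a(z,s)\ge e^{h/2}\}.$$

**Lemma 5.** *Except with probability $e^{-h/8}$, the following hold for all these sites, as long as the times involved lie in the window.*

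- (a) *If $n(y,s)\ge e^{4h/5+\tau|y-z|}$, then $c(z)\le s+|y-z|$.*
- (b) *From $c(z)$ on, $n(z,\cdot)\ge2e^{h/2}$. From $f(z)$ on, $a(z,\cdot)\ge e^{h/4}$. From $f(z)+1$ on, every neighbour of $z$ holds a predator.*
- (c) *If $z$ holds a predator at a time $s\ge c(z)$, then $f(z)\le s+1$.*
- (d) *If $c(z)\le s<f(z)$, then $n(z,s)\ge e^{(s-c(z))/8}$.*

*Proof.* We have $\kappa KH\le h/20$ and $D\ge e^{-h/10}$. Statements (a) and (b) follow from Lemma 1, applied when the relevant level is first reached. In each case $Np\ge e^{h/3}$.

Before $f(z)$, and while $n\ge2e^{h/2}$, site $z$ has $b\ge n/2\ge e^{h/2}$. Apply Lemma 2 with $\theta=e^{-h/4}$, stopping when one of these two conditions fails. For (d), start at $c(z)$ with $X=n$ and $\beta=\frac12$. For (c), start at the first time from $c(z)$ on at which a predator is present, with $X=a$ and $\beta=\lambda e^{h/2}$. One time unit later the lower bound on $a$ exceeds $e^{h/2}$.

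The total failure probability is $O(R_{k+1}^{2d}e^{-h/4})$. For small $D$ this is at most $e^{-h/8}$, uniformly in $k$. ∎

For neighbouring sites $z$ and $z'$, (b) and (c) combine to give

$$f(z')\le\max\{f(z),c(z')\}+2. \tag{7}$$

Now suppose that $\mathcal E_{k+1}(x,0)$ occurs, with lineage $\xi$. Discard the exceptional event of Lemma 5. Discard also those of Lemma 3, applied with $H$ in place of $h$ and with $u=H$, $61H$ and $KH$. Then $\xi$ makes $J\le R_{k+1}$ hops, so that $2J\le H/2$, and its exposure is at most $5KH$.

*We claim that for each $u\in\{H,61H\}$ some event $\mathcal E_k(z,t)$ occurs, with $|z-x|\le R_{k+1}$ and with $t\in[u,60u]$ a multiple of $\tau$.*

Assume the contrary. Let $z_0,z_1,\dots$ be the sites occupied by $\xi$ during $[u,60u]$, and let $s_0=u,s_1,\dots$ be the entry times. Put $t_j=\tau\lfloor s_j/\tau\rfloor$. Since $\xi$ lives beyond $t_j+H$, the event $\mathcal E_k(z_j,t_j)$ can fail in only two ways.

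If condition 1 fails, then $n(z_j,s_j)\ge e^h$, and so $c(z_j)\le s_j$.

If condition 2 fails, let $(y,s)$ violate it. By (a), all sites on a shortest path from $z_j$ to $y$ have $c\le s+R_k$. Suppose that $j\ge1$ and $f(z_{j-1})\le s+R_k$. Iterating (7) along this path would give $f(y)\le s+3R_k+2\le s+h$. By (b) we would have $a(y,s+h)\ge e^{h/4}$, contrary to the choice of $(y,s)$. Hence $c(z_j)\le s+R_k<f(z_{j-1})$.

In both cases

$$c(z_0)\le2u,\qquad c(z_j)\le\max\{f(z_{j-1}),s_j\}\quad(j\ge1). \tag{8}$$

Next we show that $f(z_0)\le59u$. Lemma 3 gives $H+\tau|z_0-x|\le7u$. If $f(z_0)>58u$, then (d) yields $n(z_0,58u)\ge e^{7u}$. Condition 2 of $\mathcal E_{k+1}(x,0)$ then puts at least $e^{H/4}\ge e^{h/2}$ predators on $z_0$ by time $59u$.

By (7) and (8), inequality (6) holds with $\Delta=2$. Inductively $f(z_j)\le60u+2j<KH$, so all times lie in the window. Lemma 4 and (b) now show that, during $[59u,60u]$, the lineage spends at least the time $H/2$ on sites with at least $e^{h/4}$ predators. Its exposure is at least $\lambda e^{h/4}H/2>5KH$. This contradiction proves the claim.

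The first of the two events ends by time $61H$, and the second does not begin earlier. The number of choices for their positions and times is at most $M^{k+1}$, with a constant $M=M(d)\ge2$. Successive conditioning gives

$$p_{k+1}\le M^{k+1}p_k^2+e^{-h/8}+6e^{-H}\le M^{k+1}p_k^2+D^{K^k}. \tag{9}$$

For small $D$ we have $D^{K^k}\le\frac14M^{-k-3}e^{-2^{k+1}}$ for all $k$. Thus (9) propagates the bound $p_k\le\frac12M^{-k-2}e^{-2^k}$. It remains to show that

$$p_0\le1/(2eM^2). \tag{10}$$

### 3.3. The smallest scale

Consider $\mathcal E_0(x,0)$, for which $h=10\tau$ and $H=10K\tau$. In this subsection only, put $L=D^{-1/2}$ and

$$c(y)=\inf\{s\ge0:n(y,s)\ge\delta/D\},\qquad f(y)=\inf\{s\ge0:a(y,s)\ge L\}.$$

We list seven properties of a site $y$ during $[0,H]$, with their failure probabilities. The symbol $o(1)$ refers to $D\to0$ at fixed $\delta$ and $\lambda$, uniformly in $\mu$.

**(i)** *From $f(y)$ on, $a(y,\cdot)\ge D^{-1/4}$. If $a(y,s)\ge D^{-2}$, then every neighbour $y'$ has $f(y')\le s+1$.*

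Since $\kappa H\le\tau/8$, Lemma 1 gives the failure probability $o(1)$.

**(ii)** *No prey leaves $y$ before $\min\{c(y),f(y)\}$.*

Until that time the site loses particles at rate at most $\mu L+2d\delta$. The mean number of births equals $E\int b\,ds$, and is therefore at most $\delta/D+1+H(\mu L+2d\delta)$. The mean number of prey departures is $2dD\,E\int b\,ds\le2d\delta+o(1)$.

**(iii)** *If $c(y)\le s\le f(y)$, then $n(y,s)\ge\delta/(2D)$.*

A violation requires at least $\delta/(2D)$ losses before $f(y)$ from states with $n\le\delta/D+1$. The mean number of such losses is $O(HL)=o(1/D)$, so the failure probability is $o(1)$.

**(iv)** *From $f(y)$ on, no prey leaves $y$ until $a(y,\cdot)$ has reached $D^{-2}$.*

For $a\ge2$, the drift of $\ln a$ is at least $\lambda b/2-2\kappa$. Start at $f(y)$ and stop when $a$ leaves $[2,D^{-2})$. This gives $E\int b\,ds=O(\tau/\lambda)$, so the mean number of prey departures is $o(1)$. An exit below $2$ is excluded by (i).

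**(v)** *If $n(y,f(y))\ge\delta/(2D)$, then a predator hops from $y$ to each neighbour between $f(y)$ and $f(y)+1+\delta^{-2}$.*

Select $\lceil\delta/(2D)\rceil$ particles on $y$ at time $f(y)$. Require that a particle's next hopping or death ring be a hop to the given neighbour, after a delay in $[1,1+\delta^{-2}]$. Since $\kappa\le\delta^2$, this has probability at least $D\delta^{-2}e^{-2}$. All selected particles fail with probability at most $e^{-1/(2e^2\delta)}\le2e^2\delta$. The probability that one of them remains a prey after a unit time among $D^{-1/4}$ predators is at most $D^{-1}e^{-\lambda D^{-1/4}}=o(1)$.

**(vi)** *Let $g_0(y)$ be the first time from $h$ on at which $y$ holds a predator. If $y$ holds prey at time $h$, then $n(y,s)\ge\delta e^{(s-h)/4}$ for $h\le s\le g_0(y)$.*

By Lemma 2 with $\beta=1$, this fails with probability at most $\delta$.

**(vii)** *Let $g$ be either $g_0(y)$, or the first time after $f(y')$ at which a predator hops to $y$ from a given neighbour $y'$. As long as $y$ has held prey without interruption since $g$,*

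$$a(y,s)\ge\delta\exp\Big(\frac\lambda4\int_g^sb(y,s')\,ds'\Big).$$

By Lemma 2 with $\beta=\lambda b$, this fails with probability at most $\delta$ for each of the $2d+1$ choices of $g$.

We require (i)–(vii) on all sites within distance $R_0+1$ of $x$, together with Lemma 3 for $u=h$ and $u=H$. The number of sites depends only on $d$, so the total failure probability is at most $C_d\delta+o(1)$. We show that these requirements exclude $\mathcal E_0(x,0)$. Suppose that it occurs. Its lineage $\xi$ makes $J\le R_0$ hops and has exposure at most $5H$.

First, *if $\xi$ has visited $y$ by a time $g\le H/2$ of the kind in (vii), then*

$$f(y)\le g+\sqrt\tau. \tag{11}$$

Suppose otherwise. At each time in $[g,g+\sqrt\tau]$, the lineage either is still on $y$ or has left it before $f(y)$. In the second case, (ii) and (iii) give $b(y,\cdot)\ge\delta/(2D)-L\ge L$. Prey are thus present throughout, and (vii) applies.

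If $\xi$ has left by $g+\sqrt\tau-1$, then $a(y,g+\sqrt\tau)\ge\delta e^{\lambda L/4}>L$, a contradiction. If it has not, its exposure during the preceding time unit is at least $\lambda\delta e^{\lambda(\sqrt\tau-2)/4}>5H$, again a contradiction. This proves (11).

Now let $z_0=\xi(h),z_1,\dots$ be the sites occupied during $[h,33h]$, with entry times $s_j$. If $g_0(z_0)\le30h$, then (11) gives $f(z_0)\le31h$. Otherwise (vi) and Lemma 3 give

$$n(z_0,30h)\ge e^{7h}\ge e^{h+\tau|z_0-x|},$$

and condition 2 again yields $f(z_0)\le31h$.

Consider the hop at time $s_j$. If $s_j\ge f(z_{j-1})$, then (iv) and (i) give $f(z_j)\le s_j+1$. If $s_j<f(z_{j-1})$, then (ii), (iii), (v) and (11) give

$$f(z_j)\le f(z_{j-1})+1+\delta^{-2}+\sqrt\tau .$$

Hence (6) holds with $\Delta=2\sqrt\tau$. Since $J\Delta=o(\tau)$, all these times are inductively below $34h<H/2$. By Lemma 4 and (i), the exposure during $[32h,33h]$ is at least $\lambda D^{-1/4}h/2>5H$, which is impossible.

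Therefore $p_0\le C_d\delta+o(1)$. Choosing first $\delta$ and then $D_0$ small gives (10), and completes the proof of the Proposition. ∎

## 4. Results

From here on, constants $C$ may depend on $d$, the rates and $\rho_0$.

### 4.1. Spatio-temporal structures and species segregation

The Proposition implies that surviving prey are accompanied by a large outbreak on every large scale.

**Lemma 6.** *Fix $x$, $k$ and $t\ge h_{k+1}$. Except with probability $CK^{dk}e^{-2^k}$, the following holds. If a prey is within distance $R_k$ of $x$ at some time in $[t,t+h_{k+1}]$, then $n(y,s)\ge e^{h_k}$ for some $|y-x|\le5R_k$ and $|s-t|\le h_{k+1}$.*

*Proof.* Cover $[t-h_{k+1},t+h_{k+1}]$ by intervals of length $\tau$. Apply Lemma 3, with $h=h_k$ and $u=2h_{k+1}$, to each interval and each site within distance $4R_k$ of $x$.

Suppose that no such $(y,s)$ exists, and trace the prey's lineage back to time $t-h_{k+1}$. It cannot have visited a site at distance $4R_k$ from $x$, since it would then need $3R_k$ hops, while Lemma 3 allows $2R_k$. It therefore starts at a site $z$ with $|z-x|<4R_k$. The event $\mathcal E_k(z,t-h_{k+1})$ occurs, because its condition 2 is void. Summing the Proposition over $z$ and adding the errors of Lemma 3 gives the bound. ∎

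Given $T\ge1$, call a set of space-time points *pure* if it contains no prey, or if it contains no predator and has at least $e^{\sqrt T}$ prey at each point. Our main result is the following.

**Theorem 1.** *For every $d\ge1$ there is an exponent $\gamma=\gamma(d)>0$ such that, for all rates obeying (4) and every translation-invariant process of finite initial density,*

$$\frac1T\int_0^TP\big(\text{the ball }|x|\le\sqrt T\text{ is not pure at time }t\big)\,dt\le C\,T^{-\gamma}. \tag{12}$$

*Proof.* We may take $T$ large. Partition space-time into nested *$k$-cells*, each a cube of side $K^k$ times an interval of length $h_k$. Let $m$ and $k_0$ be the least indices with $h_m\ge T$ and $h_{k_0}\ge T^{2/3}$. Fix an $m$-cell that begins at time zero. Its duration is at most $KT$.

*Step 1: atypical lineages.* Put $w=e^{-h_{k_0}/8}$. Consider the lineages that start at time zero and visit the $m$-cell. Except with probability $Ce^{-T}$, none of them, up to time $KT$, acquires exposure $2KT$ or makes $K^{k_0}$ hops within a time $w$.

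Indeed, by (2), ancestors farther than $VKT$ from the cube contribute at most $Ce^{-T}$. The mean number of the other ancestors is $O(T^d)$. For each of them, (5) and a first-moment count of groups of hops bound the probability by

$$e^{-KT}+e^{KT}\,(2dDKT)\,(2dDw)^{K^{k_0}-1}.$$

The second term is at most $\exp(-T^{4/3}/C)$.

*Step 2: every cell contains a pure subcell.* Let $k_0\le k\le m-2$ and $h=h_k$. We show that a given $(k+2)$-cell in the $m$-cell contains a pure $(k-1)$-cell, except with probability $C/T$.

Let $x$ be a central site of the cell and $t_0$ its starting time. Apply Lemma 5 around $x$, with the window starting at $t_0$, and Lemma 6 at $(x,t_0+h_{k+1})$. Since $2^{k_0}$ grows as a power of $T$, their errors and that of Step 1 total at most $C/T$.

If the $k$-cell containing $(x,t_0+h_{k+1})$ holds no prey, we are done. Otherwise Lemma 6 provides a point $(y,s)$ with $n(y,s)\ge e^h$. Let $U$ be the ball of radius $2K^k=h/(5\tau)$ about $y$. By Lemma 5(a), every site of $U$ has $c\le s_1:=s+2K^k$. The cylinder $U\times[s_1,s_1+4h]$ lies inside the $(k+2)$-cell.

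If $U$ holds no predator during $[s_1,s_1+h]$, then that part of the cylinder is pure by Lemma 5(b).

If it does hold one, then Lemma 5(c) and (7) give $f\le s_1+h+1+8K^k\le s_1+2h$ on all of $U$. Consider a prey within distance $K^k$ of $y$ at a time in $[s_1+3h,s_1+4h]$. During the preceding time $w$, its lineage either made at least $K^k$ hops, or stayed in $U$ and acquired exposure at least $\lambda e^{h/4}w>2KT$. Step 1 excludes both, so there is no such prey.

In either case we have a pure cylinder of radius $K^k$ and duration $h$. It contains a $(k-1)$-cell.

*Step 3: counting.* We use the standard counting argument for porous sets. Let $\varphi_k$ be the mean fraction of $k$-cells in the $m$-cell that are not pure. Subcells of a pure cell are pure, and a $(k+2)$-cell consists of $K^{3(d+1)}$ cells of level $k-1$. Step 2 therefore gives

$$\varphi_{k-1}\le\big(1-K^{-3(d+1)}\big)\varphi_{k+2}+C/T.$$

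Since $m-k_0\ge\frac13\log_KT-1$, iteration yields $\varphi_{k_0}\le CT^{-\gamma}$ for some $\gamma(d)\in(0,\frac16]$.

Only a fraction $O(T^{-1/6})$ of the sites lie within distance $\sqrt T$ of the boundary of their $k_0$-cube. Translation invariance and $T\le h_m\le KT$ now give (12). ∎

In particular, the time-averaged probability of finding both species in any fixed finite region tends to zero.

### 4.2. Steady states and population densities

**Theorem 2.** *Assume (4).*

- (a) *The empty lattice is the only translation-invariant stationary state of finite density.*
- (b) *For independent Poisson initial occupations with prey density $b_0>0$,*
$$\limsup_{t\to\infty}t^{-1}\ln\langle b(t)\rangle>0 .$$

*Proof.* In a stationary state, (12) gives $P(1\le b(0,0)<e^{\sqrt T})\le CT^{-\gamma}$ for all $T$. Hence there are no prey. Equation (3) then forces $\langle a\rangle=0$, which proves (a).

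For (b) we use an inequality that is valid for all rates. In a periodic box with Poisson initial conditions, the Palm formula shows that $\langle b(t)\rangle/b_0$ is the mean number of prey descended from one additional prey placed at the origin. Until one of its members is eaten, this family is a free branching random walk $\zeta(x,s)$ that is independent of the original system. With $Z_t=\sum_x\zeta(x,t)$, it follows that

$$\langle b(t)\rangle\ge b_0\,E\big[Z_t\,e^{-I_t}\big],\qquad I_t=\lambda\int_0^t\sum_xa(x,s)\,\zeta(x,s)\,ds. \tag{13}$$

At fixed $t$, domination by the free walk gives uniform integrability, so (13) persists in the thermodynamic limit.

Suppose that (b) is false. By (3), $\langle n(t)\rangle$ then grows more slowly than any exponential. For large $t$, choose $k$ with $h_{k+1}\le t<h_{k+2}$, so that $h_k>t/K^2$. By Lemma 1, a site that reaches $e^{h_k}$ particles still holds $e^{h_k}/4$ at the next integer time with probability at least $\frac12$. Lemma 6 and Markov's inequality give

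$$P(b(0,t)\ge1)\le CK^{dk}e^{-2^k}+Ct^{d+1}e^{-t/K^2}\max_{s\le2t+1}\langle n(s)\rangle .$$

This decays faster than any power of $t$.

A predator at the origin at time $t$ was already a predator at time $t/2$, or descends from a prey that was then within distance $Vt$, or has a line of descent with at least $Vt$ hops. By translation invariance and (2),

$$P(a(0,t)\ge1)\le\langle a(t/2)\rangle e^{-\mu t/2}+(2Vt+1)^dP(b(0,t/2)\ge1)+\rho_0e^{-Vt}.$$

This also decays faster than any power.

A predator stays on its site until the next integer time with probability at least $e^{-\kappa}$. By the Borel–Cantelli lemma, the region $|x|\le V(s+1)$ is therefore free of predators for all large $s$. By (2), the same region contains $\zeta(\cdot,s)$ for all large $s$. Hence $I_\infty<\infty$ almost surely.

Finally, $Z_t$ is a Yule process, so $e^{-t}Z_t$ has an almost surely positive limit. Fatou's lemma applied to (13) gives $\liminf e^{-t}\langle b(t)\rangle>0$, a contradiction. ∎

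### 4.3. One dimension with arbitrary rates

On a chain, the mean densities can diverge without any condition on the rates. The cause is the dominance of rare favourable regions, a mechanism known from autocatalytic models [11].

**Theorem 3.** *Let $d=1$, and let the rates be arbitrary. For independent Poisson initial occupations with $b_0>0$ and total density $\rho_0<1/(4V)$, the mean prey density diverges exponentially.*

*Proof.* The interval $|x|\le2Vt$ is initially empty with probability at least $e^{-\rho_0(4Vt+1)}$. Given this, (2) shows that with probability tending to one no particle enters $|x|\le Vt$ by time $t$.

The family $\zeta$ leaves the latter interval by time $t$ with probability at most $e^{-Vt}$. Since $EZ_t^2\le2e^{2t}$, this event contributes $o(e^t)$ to $EZ_t=e^t$. If no particle enters and $\zeta$ does not leave, then $I_t=0$. For large $t$, (13) thus gives

$$\langle b(t)\rangle\ge\tfrac14b_0\,e^{-\rho_0}\,e^{(1-4V\rho_0)t}.\qquad∎$$

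## 5. Discussion and Conclusion

Removing the local carrying capacity does not guarantee coexistence in the stochastic Lotka–Volterra model. For every dimension and every predation rate, there is an open range of death and hopping rates in which the species segregate and no translation-invariant coexistence state of finite density exists. This is a property of the infinite lattice, so it cannot be cured by enlarging the system. It also differs from an ordinary absorbing phase, because the mean prey density is unbounded.

These results refute the general conclusion drawn in [3] for the reaction scheme (1), but they do not conflict with the data reported there. The update rule of [3] allows at most one birth per hop, and so cannot reach the regime (4), where $\sigma\gg D$. Our constants are very small, and we have made no attempt to optimize them. The divergence in Theorem 3 comes from exponentially rare regions, which a chain of fixed length ceases to sample at late times.

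Two questions remain open. Theorem 1 does not say how time is divided between the prey-free and the predator-free alternatives. We have also not proved that a coexistence steady state exists at the faster hopping rates where simulations indicate one. If it does, the unrestricted model has a phase transition between that state and the segregated regime established here.
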